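\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\intom}{\int_\Omega}
\newcommand{\tmax}{T_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The phase diagram of the minimal nonreciprocal Cahn--Hilliard model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the system
\begin{equation}\tag{$\star$}
\begin{cases}
\phi_t=\Delta(-\Delta\phi+\phi^3-r\phi+\psi),\\
\psi_t=\Delta(D\psi-\beta\phi)
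\end{cases}
\end{equation}
with $\beta,D>0$ and $r\in\R$ on flat tori and in smooth, bounded domains of dimension at most three.
Simulations and a one-mode truncation predict a mixed, a static demixed and a traveling phase.
We prove that at zero mean the predicted phase boundaries are exact, on tori of every size and for data of every size.

Let $\lambda_1$ be the first positive eigenvalue of $-\Delta$.
If $r\le\lambda_1+\min\{D,\beta/D\}$, all solutions become homogeneous.
If $\beta<D^2$, every solution converges to a steady state.
If $\beta>D^2$, all nonconstant steady states on the torus are unstable.
As soon as the constant state is unstable too, traveling waves exist and generic solutions converge to no steady state, not even up to translations.
The convergence results rest on two Lyapunov functionals in which the nonreciprocal terms cancel.

\textbf{AMS Classification (2020):} 35B40 (primary); 35B36, 35C07, 35K52, 37L45 (secondary)
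\end{abstract}

\section{Introduction}
A demixing species coupled to a second, purely diffusive one can be described by
\begin{equation}\label{general}
\begin{cases}
\phi_t=\Delta(-\Delta\phi+\phi^3+D_{11}\phi+D_{12}\psi),\\
\psi_t=\Delta(D_{21}\phi+D_{22}\psi).
\end{cases}
\end{equation}
If $D_{12}D_{21}>0$, rescaling $\psi$ turns this into a gradient flow.
If $D_{12}D_{21}<0$, one species chases the other, the gradient structure is lost, and demixed domains may start to move.

The latter case is known as the minimal nonreciprocal Cahn--Hilliard model.
It was introduced by You, Baskaran and Marchetti~\cite{YBM}, in parallel with a version with two Cahn--Hilliard fields~\cite{SAG}, and is a basic example of a nonreciprocal phase transition~\cite{FHLV}.
Brauns and Marchetti~\cite{BM} relate it to active--passive mixtures, mass-conserving reaction--diffusion systems and active gels.

For zero means and in one dimension, a phase diagram was obtained in~\cite{YBM} by discarding all Fourier modes but one.
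It consists of a homogeneous, a static and a traveling phase, the last two being separated by the \emph{exceptional line} $D_{12}D_{21}=-D_{22}^2$.
The truncation is only meaningful for small systems near onset.
Nevertheless, the simulations of large systems in~\cite{BM} show patterns beginning to drift exactly on this line, which is explained there by freezing the dispersion relation at an interface.
A criterion for the drift bifurcation of a given steady state is derived in~\cite{FHKGT}.
These arguments exclude neither large-amplitude waves, oscillations or chaos on one side of the line nor stable static patterns on the other.

The rigorous results on nonreciprocal Cahn--Hilliard systems known to us are local.
\c{S}eng\"ul~\cite{Sengul} classifies small waves near the Hopf onset when both equations are of fourth order; his reduction covers neither~\eqref{general} nor the exceptional line.
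For a related nonlocal system of second order, see~\cite{GN}.
Whether the predicted diagram describes the global dynamics of~\eqref{general} appears to have been open, even in one dimension.

\paragraph{Main results.}
Writing $\psi$ for $D_{12}\psi$ and setting $r=-D_{11}$, $D=D_{22}$ and $\beta=-D_{12}D_{21}$, we arrive at
\begin{equation}\label{prob}
\begin{cases}
\phi_t=\Delta(-\Delta\phi+\phi^3-r\phi+\psi)&\text{in }\Omega\times(0,\infty),\\
\psi_t=\Delta(D\psi-\beta\phi)&\text{in }\Omega\times(0,\infty),\\
(\phi,\psi)(\cdot,0)=(\phi_0,\psi_0)&\text{in }\Omega.
\end{cases}
\end{equation}
Here $n\le3$, and $\Omega$ is either the torus $\T^n=(\R/L\mathbb Z)^n$ or a smooth, bounded domain in $\R^n$.
In the latter case, $\phi$, $\Delta\phi$ and $\psi$ satisfy homogeneous Neumann conditions.
We denote the first positive eigenvalue of $-\Delta$ by $\lambda_1$.

Both means are conserved. We fix the mean $m$ of $\phi$, and we may take that of $\psi$ to be zero.
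Accordingly, we assume $(\phi_0-m,\psi_0)\in X$, where $X$ consists of the pairs in $W^{2,2}(\Omega)\times W^{1,2}(\Omega)$ with zero means whose first component satisfies the Neumann condition.
Convergence refers to the norm of $X$, and \emph{generic} means outside a meagre subset of $X$.
The steady states are in one-to-one correspondence with the critical points, at fixed mean, of
\begin{equation}\label{defF}
F(\phi)=\intom\Big(\frac12|\nabla\phi|^2+\frac14\phi^4-\frac12\Big(r-\frac\beta D\Big)\phi^2\Big).
\end{equation}

\begin{theorem}\label{th1}
Let $\beta,D>0$ and $r,m\in\R$. For all such initial data, \eqref{prob} has a unique global solution, which is bounded in $X$.
\begin{enumerate}
\item If $r\le\lambda_1+\min\{D,\beta/D\}$, every solution converges to $(m,0)$.
\item If $\beta\le D^2$, every solution approaches the set of steady states. If $\beta<D^2$, it converges to a single steady state.
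\item Let $\beta<D^2$. For generic data, the second variation of $F$ at the limit is nonnegative.
If also $r>\lambda_1+\beta/D+3m^2$, the generic limit is nonconstant, and for $\Omega=\T^1$ it has exactly one local maximum and one local minimum.
\end{enumerate}
\end{theorem}

On the other side of the exceptional line, the behavior is opposite.
By a \emph{planar wave} we mean a nonconstant solution depending only on $x_1-ct$ for some $c\ne0$.

\begin{theorem}\label{th2}
Let $\Omega=\T^n$, $D>0$, $\beta>D^2$ and $r,m\in\R$.
\begin{enumerate}
\item The linearization at every nonconstant steady state has a positive eigenvalue.
\item If $r>\lambda_1+D+3m^2$, then for generic data there is no steady state whose set of translates is approached by the solution as $t\to\infty$.
If moreover $n=1$ and $m=0$, generic solutions satisfy $\limsup_{t\to\infty}\|\phi_t\|_{L^2(\Omega)}>0$.
\item If $r>\lambda_1+D+3m^2$, there is a smooth planar wave. The speed of every planar wave satisfies
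\begin{equation}\label{speed}
\lambda_1(\beta-D^2)\le c^2\le(r-D)(\beta-D^2).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
For $m=0$ on the torus, the two theorems cover all parameter values.
Apart from the line $\beta=D^2$, which is included in Theorem~\ref{th1}~(ii), there are three regions:
\begin{center}
\begin{tabular}{lll}
mixed & $r\le\lambda_1+\min\{D,\beta/D\}$ & all solutions become homogeneous\\
static & $r>\lambda_1+\beta/D$, \ $\beta<D^2$ & all solutions converge, generically to a pattern\\
moving & $r>\lambda_1+D$, \ $\beta>D^2$ & waves exist, generic solutions do not converge
\end{tabular}
\end{center}
These are precisely the regions of the one-mode diagram in~\cite{YBM}.
Moreover, \eqref{speed} confirms the square-root law for the speed at the transition, and Theorem~\ref{th1}~(iii) shows that on the circle coarsening is generically complete throughout the static phase.
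\end{remark}

\paragraph{Main ideas.}
The coupling terms in~\eqref{prob} have opposite signs, so they can be made to cancel in suitably weighted sums of functionals of different orders.
This technique is used in~\cite{Fuest} to prove local stability in a doubly cross-diffusive predator--prey system.
We apply it in Section~\ref{sec:est}, with the nonquadratic energy $F$ as one of the summands.

Suppose for simplicity that $m=0$, and let $\mu=-\Delta\phi+\phi^3-r\phi$. We find that
\begin{align*}
\frac{d}{dt}\Big(F+\frac D{2\beta}\intom\big(\psi-\tfrac\beta D\phi\big)^2\Big)
&=-\intom\big|\nabla\big(\mu+\tfrac\beta D\phi\big)\big|^2-\Big(\frac{D^2}\beta-1\Big)\intom\big|\nabla\big(\psi-\tfrac\beta D\phi\big)\big|^2,\\
\frac{d}{dt}\Big(F+\frac1{2D}\intom(\psi-D\phi)^2\Big)
&=-\intom\nabla\big(\mu+\tfrac\beta D\phi\big)\cdot\nabla(\mu+D\phi).
\end{align*}
The first right-hand side is nonpositive up to the exceptional line, and the second one in the whole mixed phase.
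No smallness of the solution is needed.
The first functional is an analogue for conserved fields of those of Brayton and Moser~\cite{BrM}; see~\cite{CJM} for FitzHugh--Nagumo systems.

Beyond the exceptional line, we reduce the eigenvalue problem to a self-adjoint family, in the manner of the spectral comparisons in~\cite{BF,CJM}.
The translation mode then forces a real unstable eigenvalue.
To construct waves, we determine the speed as a function of the profile and obtain a vector field orthogonal to the translations, which must vanish for topological reasons.
Two abstract facts needed along the way are proved in the appendix.

\section{Preliminaries}
\paragraph{Notation.}
Let $H_0$ be the space of functions in $L^2(\Omega)$ with zero mean, $P$ the orthogonal projection onto $H_0$, and $\Lambda$ the periodic or Neumann realization of $-\Delta$ in $H_0$.
We write $H_s$ for the associated scale of spaces, with $\ip ab_s=\ip{\Lambda^{s/2}a}{\Lambda^{s/2}b}$ and norm $\|\cdot\|_s$, and we omit the index $0$.
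Thus $X=H_2\times H_1$, and we set $Y=H_0\times H_0$.
Since $\|a\|^2\le\|a\|_1\|a\|_{-1}$,
\begin{equation}\label{interp}
r\|a\|^2\le\|a\|_1^2+\tfrac{r^2}4\|a\|_{-1}^2\qquad\text{for all }a\in H_1.
\end{equation}

With $f(s)=s^3-rs$, so that $f'\ge-r$, we abbreviate
\[
u=\phi-m,\quad v=\psi,\quad N(u)=Pf(m+u),\quad\mu=\Lambda u+N(u),\quad\nu=\mu+\tfrac\beta Du,\quad\chi=v-\tfrac\beta Du.
\]
Then \eqref{prob} reads
\begin{equation}\label{sys}
u_t=-\Lambda(\mu+v)=-\Lambda(\nu+\chi),\qquad v_t=-\Lambda(Dv-\beta u)=-D\Lambda\chi.
\end{equation}
We regard $F$ as a function of $u\in H_1$. Its gradient is $\nu$, and steady states are characterized by $\nu=\chi=0$.
Positive constants denoted by $C$ may change from line to line.

\paragraph{Local existence.}
The term $\Lambda v$ in the first equation is not of lower order with respect to $X$. A change of variables removes it.

\begin{lemma}\label{lm:local}
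For each $U_0\in X$, there are a maximal $\tmax\in(0,\infty]$ and a unique solution
\[
U=(u,v)\in C^0([0,\tmax);X)\cap C^\infty((0,\tmax);X)\cap C^0((0,\tmax);H_4\times H_2)
\]
of~\eqref{sys} with $U(0)=U_0$. If $U$ is bounded in $X$, then $\tmax=\infty$ and the orbit is relatively compact in $X$.
For $t>0$, the map $S_t\colon U_0\mapsto U(t)$ is $C^1$ on its domain. Its derivative is compact and is given by the linearized equation.
\end{lemma}
\begin{proof}
The operator $A=\operatorname{diag}(\Lambda^2,D\Lambda)$ in $Y$ is positive and self-adjoint with compact resolvent, and $A^{1/2}$ has domain $X$.
The substitution
\[
p=u+\Lambda^{-1}v,\qquad w=v+\beta\Lambda^{-1}p
\]
is an automorphism of each of $Y$, $X$ and $H_4\times H_2$. It transforms~\eqref{sys} into
\begin{equation}\label{semilinear}
(p,w)_t+A(p,w)=(G_1,G_2),\qquad G_1=-\Lambda N(u)+\beta u-Dv,\quad G_2=\beta(Dp-v+\Lambda^{-1}G_1).
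\end{equation}
As $n\le3$, the space $W^{2,2}(\Omega)$ is an algebra, and polynomials preserve the Neumann condition.
Hence $G=(G_1,G_2)$ is a continuous polynomial map from $X$ to $Y$, and the claims follow from the standard theory of semilinear sectorial equations~\cite[Sections~3.3 and~3.4]{Henry}.
\end{proof}

For the statements on generic data, we need one more property of the linearized flow.

\begin{lemma}\label{lm:dense}
If $0<T<\tmax$, then $S_T'(U_0)$ has dense range in $X$.
\end{lemma}
\begin{proof}
In the variables of~\eqref{semilinear}, the linearized equation is $h'+Ah=B(t)h$, where $B(t)\colon X\to Y$ is bounded uniformly on $[0,T]$.
Multiplication by $f'(\phi)$ is bounded on $L^2(\Omega)$, so $B(t)$ also maps $Y$ boundedly into $X^*=H_{-2}\times H_{-1}$.
Thus the adjoints $B(t)^*\colon X\to Y$ are uniformly bounded as well.
By the usual energy estimates, the evolution operator $\mathcal S(t,s)$ is bounded on $Y$ and, for $t>s$, from $Y$ to $X$. Moreover, $\mathcal S(T,s)h\to h$ in $X$ as $s\nearrow T$ for each $h\in X$.

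Fix $s\in(0,T)$ and suppose that $z_0\in Y$ is orthogonal to $\mathcal S(s,0)X$.
By duality, the solution of $z'+Az=B(s-t)^*z$ with $z(0)=z_0$ satisfies $z(s)=0$.
We use the backward uniqueness argument of~\cite{BT}.
As long as $z\ne0$, the quotient $\Theta=\|A^{1/2}z\|_Y^2/\|z\|_Y^2$ obeys, for positive times,
\[
\Theta'\le\frac{\|B^*z\|_Y^2}{2\|z\|_Y^2}\le C\Theta
\qquad\text{and}\qquad(\log\|z\|_Y)'\ge-\Theta-C\sqrt\Theta .
\]
So $z$ cannot reach zero in finite time, and therefore $z_0=0$.

Consequently, $\mathcal S(s,0)X$ is dense in $Y$, and the closure of $\mathcal S(T,0)X$ in $X$ contains $\mathcal S(T,s)X$. Letting $s\nearrow T$ finishes the proof.
\end{proof}

\section{Estimates for weighted sums of functionals}\label{sec:est}
We begin with the two identities announced in the introduction. They concern
\[
V=F(u)+\frac D{2\beta}\|\chi\|^2\qquad\text{and}\qquad W=F(u)+\frac1{2D}\|v-Du\|^2 .
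\]

\begin{lemma}\label{lm:VW}
Every solution satisfies, in $(0,\tmax)$,
\begin{align}
V'&=-\|\nu\|_1^2-\Big(\frac{D^2}\beta-1\Big)\|\chi\|_1^2,\label{V}\\
W'&=-\big\langle\mu+\tfrac\beta Du,\ \mu+Du\big\rangle_1.\label{W}
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{sys}, we have $\frac d{dt}F(u)=-\|\nu\|_1^2-\ip\nu\chi_1$ and
\begin{equation}\label{chi}
\chi_t=\big(\tfrac\beta D-D\big)\Lambda\chi+\tfrac\beta D\Lambda\nu .
\end{equation}
Testing~\eqref{chi} with $\frac D\beta\chi$ produces the term $+\ip\nu\chi_1$, and adding the two identities gives~\eqref{V}.
Next, $(v-Du)_t=D\Lambda\nu$, whence
\[
W'=-\ip\nu{\mu+v}_1+\ip\nu{v-Du}_1=-\ip\nu{\mu+Du}_1.\qedhere
\]
\end{proof}

Combining $W$ with three quadratic functionals yields bounds for all parameter values.

\begin{lemma}\label{lm:global}
Every solution is global and bounded in $X$.
\end{lemma}
\begin{proof}
Set $E_j=\frac12(\beta\|u\|_j^2+\|v\|_j^2)$ for $j\in\{-1,0\}$ and $Q=\frac12(\beta\|u_t\|_{-1}^2+\|v_t\|_{-1}^2)$.
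The weight $\beta$ makes the coupling terms cancel in each of their derivatives:
\[
E_j'=-\beta\ip\mu u_{j+1}-D\|v\|_{j+1}^2,\qquad
Q'=-\beta\Big(\|u_t\|_1^2+\intom f'(\phi)u_t^2\Big)-D\|v_t\|^2 .
\]
We have $\ip\mu u\ge\|u\|_1^2+\frac12\intom u^4-C$ by Young's inequality, and
\begin{equation}\label{muu}
\ip\mu u_1=\|u\|_2^2+\intom(3\phi^2-r)|\nabla u|^2 .
\end{equation}
Let $Z=\|u\|_1^2+\intom u^4+\|v\|^2$. Using also~\eqref{W} and~\eqref{interp}, we obtain
\[
E_{-1}'\le-\frac ZC+C,\qquad(W+E_0)'\le-\frac12\|\mu\|_1^2-D\|v\|_1^2+CZ,\qquad Q'\le\frac{r^2}2Q .
\]
Furthermore, \eqref{sys} shows that
\begin{equation}\label{Q}
Q=\tfrac12\big(\beta\|\mu+v\|_1^2+\|Dv-\beta u\|_1^2\big)\le C\big(\|\mu\|_1^2+\|v\|_1^2+Z\big).
\end{equation}
Choosing first $K_1$ and then $K_2$ large, we see that $y=Q+K_1(W+E_0)+K_2E_{-1}$ satisfies $y'\le-Q-Z+C$.
Since $y\le C(1+Q+Z)$, it is bounded from above on $[t_0,\tmax)$ for any $t_0\in(0,\tmax)$.

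As $W\ge\frac12\|u\|_1^2-C$, this bounds $Q$ and $\|u\|_1$.
The equality in~\eqref{Q} then bounds $\|v\|_1$ and $\|\mu\|_1$.
Finally, $\|u\|_2\le\|\mu\|+\|N(u)\|$ is bounded because $H_1\subset L^6(\Omega)$, and Lemma~\ref{lm:local} applies.
\end{proof}

\section{Determining the large-time behavior}
By Lemmas~\ref{lm:local} and~\ref{lm:global}, the $\omega$-limit set $\omega$ of each solution is nonempty, compact, connected and invariant, and the solution approaches it.
If $V$ or $W$ is nonincreasing along the solution, then it is constant on $\omega$.

\subsection{The case $r\le\lambda_1+\min\{D,\beta/D\}$}
Here the two factors in~\eqref{W} differ by a term of favorable sign.

\begin{lemma}\label{lm:mixed}
Let $\kappa=\min\{D,\beta/D\}$. If $r\le\lambda_1+\kappa$, every solution of~\eqref{sys} converges to $0$.
\end{lemma}
\begin{proof}
We rewrite~\eqref{W} as
\[
W'=-\|\mu+\kappa u\|_1^2-\big|D-\tfrac\beta D\big|\,\ip{\mu+\kappa u}u_1 .
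\]
By~\eqref{muu} and $\|u\|_2^2\ge\lambda_1\|u\|_1^2$,
\begin{equation}\label{mixpos}
\ip{\mu+\kappa u}u_1\ge3\intom\phi^2|\nabla\phi|^2 ,
\end{equation}
so $W'\le0$. Along a solution starting in $\omega$, we therefore have $\mu+\kappa u=0$ for $t>0$.
By~\eqref{mixpos}, $\phi$ is then spatially constant, that is, $u=0$.
Now~\eqref{sys} gives $v=0$, and hence $\omega=\{0\}$.
\end{proof}

\subsection{The case $\beta\le D^2$}
We first show that only steady states can occur in the limit. On the exceptional line, where~\eqref{V} loses its second term, this requires an additional step.

\begin{lemma}\label{lm:quasi}
If $\beta\le D^2$, then $\omega$ consists of steady states.
\end{lemma}
\begin{proof}
Consider a solution starting in $\omega$. By~\eqref{V}, it satisfies $\nu=0$ for $t>0$, and also $\chi=0$ if $\beta<D^2$.
If $\beta=D^2$, then~\eqref{chi} shows that $\chi$ is independent of time, and so is $u_t=-\Lambda\chi$.
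As $u$ is bounded, $\chi=0$ follows again.
\end{proof}

To single out one limit, we use the \L ojasiewicz--Simon inequality, as was done in~\cite{RH} for the Cahn--Hilliard equation.
The functional $F$ is a continuous polynomial on $H_1$, and $F''(u)\colon H_1\to H_{-1}$ is a compact perturbation of $\Lambda$, hence Fredholm of index zero.
By~\cite[Theorem~1]{FM}, each critical point $u_*$ of such a functional admits $\theta\in(0,\frac12]$ and $C>0$ with
\begin{equation}\label{LS}
|F(u)-F(u_*)|^{1-\theta}\le C\|F'(u)\|_{-1}\qquad\text{for all $u$ near $u_*$ in $H_1$.}
\end{equation}

\begin{lemma}\label{lm:conv}
If $\beta<D^2$, every solution converges to a steady state.
\end{lemma}
\begin{proof}
Let $V_\infty=\lim_{t\to\infty}V$. On $\omega$, we have $\chi=0$ and $F=V_\infty$.
Covering $\omega$ by finitely many neighborhoods on which~\eqref{LS} holds, we find $\theta\in(0,\frac12]$ such that for all large $t$,
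\[
(V-V_\infty)^{1-\theta}\le|F(u)-V_\infty|^{1-\theta}+C\|\chi\|^{2(1-\theta)}\le C(\|\nu\|_1+\|\chi\|_1).
\]
If $V$ reaches $V_\infty$ in finite time, the solution is stationary from then on by~\eqref{V}.
Otherwise, \eqref{V} and~\eqref{sys} give
\[
\|u_t\|_{-1}+\|v_t\|_{-1}\le C(\|\nu\|_1+\|\chi\|_1)\le-C\frac d{dt}(V-V_\infty)^\theta
\]
for large $t$. Thus the solution converges in $H_{-1}\times H_{-1}$, and by compactness in $X$.
\end{proof}

\subsection{Unstable steady states}
For a steady state $(u_*,v_*)$, the second variation of $F$ is represented by the self-adjoint operator
\[
\mathcal Ha=\Lambda a+P(f'(m+u_*)a)+\tfrac\beta Da,\qquad a\in H_2 .
\]
The following lemma shows that beyond the exceptional line even a neutral direction of $\mathcal H$ causes instability.

\begin{lemma}\label{lm:unstable}
Suppose that $\mathcal H$ has a negative eigenvalue, or that $\beta>D^2$ and $\ker\mathcal H\ne\{0\}$.
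Then the linearization of~\eqref{sys} at $(u_*,v_*)$ has a positive eigenvalue.
\end{lemma}
\begin{proof}
The eigenvalue problem is
\[
\sigma a=-\Lambda\big(\mathcal Ha-\tfrac\beta Da+b\big),\qquad\sigma b=-\Lambda(Db-\beta a).
\]
For $\sigma>0$, it is equivalent to $b=\beta\Lambda(\sigma+D\Lambda)^{-1}a$ and $\mathcal T(\sigma)a=0$, where
\[
\mathcal T(\sigma)=\mathcal H+\sigma\Lambda^{-1}-\tfrac\beta D\sigma(\sigma+D\Lambda)^{-1}.
\]
The operators $\mathcal T(\sigma)$ are self-adjoint with compact resolvent, and their lowest eigenvalue $\tau(\sigma)$ is continuous on $[0,\infty)$.
By~\eqref{interp},
\[
\ip{\mathcal T(\sigma)a}a\ge\|a\|_1^2-r\|a\|^2+\sigma\|a\|_{-1}^2\ge\big(\sigma-\tfrac{r^2}4\big)\|a\|_{-1}^2 ,
\]
so $\tau(\sigma)>0$ for large $\sigma$.

Under the first assumption, $\tau(0)<0$. Under the second, any $0\ne a\in\ker\mathcal H$ satisfies
\[
\lim_{\sigma\searrow0}\frac1\sigma\ip{\mathcal T(\sigma)a}a=\Big(1-\frac\beta{D^2}\Big)\|a\|_{-1}^2<0 ,
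\]
so $\tau(\sigma)<0$ for small $\sigma>0$. In both cases, $\tau$ has a positive zero.
A corresponding pair $(a,b)$ belongs to $H_4\times H_2$ by elliptic regularity.
\end{proof}

Although unstable steady states may form continua, they are avoided by generic solutions.
Let $\Gamma$ be the group of translations if $\Omega=\T^n$, and the trivial group otherwise.

\begin{lemma}\label{lm:generic}
For generic $U_0\in X$, the following holds. If $e$ is a steady state with $\dist(S_tU_0,\Gamma e)\to0$ as $t\to\infty$, then the linearization at $e$ has no eigenvalue with positive real part.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lm:local}, \ref{lm:dense} and~\ref{lm:global}, we may apply Lemma~\ref{lm:A1} to $S=S_1$.
\end{proof}

On the circle and at zero mean, the only continua are the orbits of $\Gamma$.
This is classical (cf.~\cite{GNC}), and we include a short proof.

\begin{lemma}\label{lm:finite}
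If $\Omega=\T^1$ and $m=0$, there are only finitely many steady states up to translations.
\end{lemma}
\begin{proof}
Let $\varrho=r-\beta/D$. A nonconstant steady state solves $-u''+u^3-\varrho u=\ell$, where $\ell$ is the mean of $u^3$.
Its range is $[-a,b]$ with $a,b>0$, and $\frac12(u')^2=g(u)$, where $g(s)=\frac14s^4-\frac\varrho2s^2-\ell s+\mathrm{const}$ is positive on $(-a,b)$ and vanishes at the endpoints.
The distribution of the values of $u$ has a density $\vartheta$ proportional to $g^{-1/2}$ on $(-a,b)$.

Suppose $\ell>0$. Then $g(s)<g(-s)$ for $s>0$, which forces $b<a$.
Moreover, $\vartheta(s)-\vartheta(-s)$ is positive on $(0,b)$ and negative on $(b,a)$. Since $u$ has zero mean,
\[
\ell=\int_0^as(s^2-b^2)\big(\vartheta(s)-\vartheta(-s)\big)\,ds<0,
\]
a contradiction. By symmetry, $\ell=0$ and $a=b$. The minimal period of $u$ is thus
\[
4\int_0^{\pi/2}\big(\varrho-\tfrac12b^2(1+\sin^2s)\big)^{-1/2}\,ds .
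\]
It is strictly increasing in $b$, exceeds $2\pi/\sqrt\varrho$, and must equal $L/j$ for some $j\in\mathbb N$. Only finitely many $b$ are therefore possible.
\end{proof}

\subsection{Planar waves for $\beta>D^2$}
In this subsection, we may assume $\Omega=\T^1$ and, after a reflection, $c>0$.
We set $\alpha=\sqrt{\beta-D^2}$ and $k=2\pi/L=\sqrt{\lambda_1}$, and we write $u=\sum_\xi\hat u(\xi)e^{i\xi x}$ with $\xi\in k\mathbb Z\setminus\{0\}$.

A pair $(u,v)(x-ct)$ solves~\eqref{sys} if and only if $Dv'+cv=\beta u'$ and $(\mu+v)'=-cu$. Eliminating $v$ leads to
\begin{equation}\label{profile}
\Lambda u+Du+N(u)+M_cu=0,
\end{equation}
where $M_c$ is the Fourier multiplier with symbol
\[
\Big(D+\frac{ic}\xi\Big)h_c(\xi),\qquad h_c(\xi)=\frac{\beta\xi^2}{D^2\xi^2+c^2}-1=\frac{\alpha^2\xi^2-c^2}{D^2\xi^2+c^2}.
\]
With $I_c(u)=L\sum_\xi h_c(\xi)|\hat u(\xi)|^2$, we have
\begin{equation}\label{Mc}
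\ip{M_cu}u=D\,I_c(u)\qquad\text{and}\qquad\ip{M_cu}{u'}=c\,I_c(u).
\end{equation}
Let $P_J$ be the projection onto the space $Z_J\subset H_0$ of real trigonometric polynomials with frequencies $|\xi|\le Jk$.

\begin{lemma}\label{lm:apriori}
Let $c>0$, and let $u\ne0$ solve~\eqref{profile}, or let $u\in Z_J\setminus\{0\}$ solve it with $N$ replaced by $P_JN$.
Then~\eqref{speed} holds, and $\|u\|_2\le C$ with $C$ independent of $J$.
\end{lemma}
\begin{proof}
Testing with $u'$ gives $I_c(u)=0$. We then test with $u$ and use
\begin{equation}\label{coerc}
\ip{N(u)}u=\intom\big(3(m+\tfrac u2)^2+\tfrac14u^2-r\big)u^2\ge\frac14\intom u^4-r\|u\|^2
\end{equation}
to obtain $\|u\|_1^2+\frac14\intom u^4\le(r-D)\|u\|^2$. In particular, $\|u\|_1\le C$.

If $c<\alpha k$, then $h_c>0$ at all frequencies, which contradicts $I_c(u)=0$.
Since $h_c$ is concave as a function of $\xi^2$, Jensen's inequality gives $h_c(\|u\|_1/\|u\|)\ge0$, and so $c^2\le\alpha^2\|u\|_1^2/\|u\|^2\le\alpha^2(r-D)$.
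This proves~\eqref{speed}. For such $c$, the operators $M_c$ are uniformly bounded on $H_0$, so the equation bounds $\|u\|_2$.
\end{proof}

We now turn to existence.

\begin{lemma}\label{lm:wave}
If $\rho=r-D-3m^2>k^2$, then~\eqref{profile} has a smooth solution $u\ne0$ for some $c>0$.
\end{lemma}
\begin{proof}
Replacing $L$ by $L/j$, where $j$ is the largest integer with $j^2k^2<\rho$, we may assume $k^2<\rho\le4k^2$. Fix $J\ge2$.

\emph{Step 1: Eliminating the speed.}
For $u\in Z_J\setminus\{0\}$, the function $c\mapsto I_c(u)$ is strictly decreasing and has a unique zero $c(u)\in[\alpha k,\alpha Jk]$. This zero depends continuously on $u$. Thus
\[
\Phi(u)=\Lambda u+Du+P_JN(u)+M_{c(u)}u,\qquad\Phi(0)=0,
\]
defines a continuous map on $Z_J$. It commutes with translations and satisfies $\ip{\Phi(u)}{u'}=0$ by~\eqref{Mc}.
We call maps with these three properties \emph{orthogonal}; they form a linear space.
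By~\eqref{Mc} and~\eqref{coerc}, $\ip{\Phi(u)}u>0$ for all large $u$.

\emph{Step 2: Small zeros have no odd modes.}
Write $u=u_e+u_o$ according to the parity of $\xi/k$. Then $\Phi(u_e)$ contains only even modes. We claim that there is $\eps>0$, independent of $J$, such that
\begin{equation}\label{hom}
t\Phi(u)+(1-t)\big(\Phi(u_e)+(\Lambda-\rho)u_o\big)=0,\qquad t\in[0,1],\quad\|u\|_1=\eps
\end{equation}
implies $u_o=0$. With $q(u)=3mu^2+u^3$, the odd part of~\eqref{hom} reads
\[
\big(\Lambda-\rho+tM_{c(u)}\big)u_o=-t\big[P_JP(q(u)-q(u_e))\big]_o .
\]
For $\eps\le1$, the right-hand side has norm at most $C\eps\|u_o\|$.

The symbol on the left has real part at least $\xi^2-\rho-D$, which is greater than $1$ for large $|\xi|$.
At each of the finitely many remaining odd frequencies, $\xi^2\ne\rho$. There the modulus of the symbol is at least the distance from $\xi^2-\rho$ to the line $\R(D+ic/\xi)$, namely
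\[
|\xi^2-\rho|\,\frac c{\sqrt{c^2+D^2\xi^2}} .
\]
This is bounded away from zero for $c=c(u)\ge\alpha k$. The claim follows for small $\eps$.

\emph{Step 3: $\Phi$ has a zero with $\|u\|_1\ge\eps$.}
Suppose not, and let $\Sigma=\{u\in Z_J:\|u\|_1=\eps\}$.
We write $\sim$ for homotopies through orthogonal maps without zeros on $\Sigma$.
Following first $u\mapsto\Phi(su)$ from $s=1$ to a large $s$, and then the segment to the identity, we obtain a homotopy $(\Phi_s)$ showing $\Phi\sim\mathrm{id}$.
Each $\Phi_s$ preserves the space of even modes.

By Step~2, the left-hand side of~\eqref{hom} has no zeros on $\Sigma$. Neither has $\Phi_s(u_e)+(\Lambda-\rho)u_o$, since its vanishing forces $u_o=0$. Hence
\[
\mathrm{id}\ \sim\ \Phi\ \sim\ \Phi(u_e)+(\Lambda-\rho)u_o\ \sim\ u_e+(\Lambda-\rho)u_o .
\]
As $k^2<\rho<9k^2$, a segment connects the last map to the reflection which reverses the first mode and fixes all others.
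After identifying $Z_J$ with $\C^J$ through the Fourier coefficients and projecting $\Sigma$ radially onto the unit sphere, this contradicts Lemma~\ref{lm:A2}.

\emph{Step 4: The limit $J\to\infty$.}
By Lemma~\ref{lm:apriori}, the zeros from Step~3 and their speeds converge along a subsequence in $H_1\times(0,\infty)$.
The limit solves~\eqref{profile} and satisfies $\|u\|_1\ge\eps$. It is smooth by bootstrapping.
\end{proof}

\section{Proofs of Theorem~\ref{th1} and Theorem~\ref{th2}}
It remains to collect the above results.

\begin{proof}[Proof of Theorem~\ref{th1}]
Global existence and parts (i) and (ii) are Lemmas~\ref{lm:global}, \ref{lm:mixed}, \ref{lm:quasi} and~\ref{lm:conv}.
By Lemmas~\ref{lm:unstable} and~\ref{lm:generic}, the generic limit satisfies $\mathcal H\ge0$.
At the constant state, the lowest eigenvalue of $\mathcal H$ is $\lambda_1+3m^2-r+\beta/D$, so this state is excluded under the additional hypothesis in~(iii).

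On $\T^1$, we conclude with a nodal argument as in~\cite{CGS}.
A nonconstant steady state $u_*$ solves an autonomous conservative equation of second order. It therefore has exactly one maximum and one minimum per minimal period, and $u_*''\ne0$ at these points.
Suppose that the minimal period is less than $L$. Let $a=u_*'$ between two consecutive maxima and $a=0$ elsewhere.
Then $a\in H_1$, and integration by parts gives $F''(u_*)[a,a]=0$.
If $\mathcal H\ge0$, this implies $a\in\ker\mathcal H\subset C^1(\T^1)$, although $a$ has corners.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
If $u_*$ is nonconstant, some derivative $\partial_ju_*$ is a nonzero element of $\ker\mathcal H$. So (i) follows from Lemma~\ref{lm:unstable}.

On an eigenfunction for $\lambda_1$, the linearization at the constant state acts as the matrix
\[
-\lambda_1\begin{pmatrix}\lambda_1+3m^2-r&1\\-\beta&D\end{pmatrix},
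\]
whose trace is positive under the hypothesis of~(ii). All steady states are then unstable, and Lemma~\ref{lm:generic} gives the first claim in~(ii).

Now let $n=1$ and $m=0$, and suppose that $\|u_t\|\to0$.
Along solutions starting in $\omega$, the function $u$ is then independent of time, and so is $v=-\mu$. Hence $\omega$ consists of steady states.
Being connected, it lies in a single orbit $\Gamma e$ by Lemma~\ref{lm:finite}, which we have just excluded for generic data.

Finally, (iii) is contained in Lemmas~\ref{lm:apriori} and~\ref{lm:wave}.
\end{proof}

\section{Possible generalizations}
We close by indicating what the above arguments leave open.

\begin{remark}
Lemma~\ref{lm:VW} does not use the particular form of $f$, but it does use that the equation for $\psi$ is linear.
For two Cahn--Hilliard fields, a richer picture including suppressed coarsening has been found numerically~\cite{FWT}, and our results make no claim about that case.
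\end{remark}

\begin{remark}
Theorem~\ref{th2} locates the moving phase but does not identify its attractors; in particular, we do not prove that the waves are stable.
Unless $n=1$ and $m=0$, we also do not exclude that solutions creep forever along a continuum of steady states which are not translates of each other.
The proof of part~(i) needs translation invariance, in agreement with the observation in~\cite{BM} that walls can arrest waves.
\end{remark}

\appendix
\section{Two abstract lemmata}
The first lemma is a version, with symmetry, of the familiar fact that center-stable sets of unstable equilibria are thin (cf.~\cite[Section~6.1]{Henry}).

\begin{lemma}\label{lm:A1}
Let $X$ be a separable Hilbert space, and let $S\in C^1(X;X)$ be such that $S'(U)$ has dense range for all $U\in X$.
Let a compact group $\Gamma$ act continuously on $X$ by linear isometries commuting with $S$.
Let $\mathcal U$ be a set of fixed points $e$ for which $S'(e)$ is compact with spectral radius greater than $1$.
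Then the set of all $U$ such that $\dist(S^jU,\Gamma e)\to0$ for some $e\in\mathcal U$ is meagre.
\end{lemma}
\begin{proof}
Fix $e\in\mathcal U$. For $y\in\Gamma e$, let $\Pi_y\ne0$ be the spectral projection of $S'(y)$ belonging to the eigenvalues of modulus greater than $1$.
The operators $S'(y)$ are isometrically conjugate and depend continuously on $y$, so $\Pi_y$ is uniformly continuous on the compact set $\Gamma e$.
By the spectral gap, there are an iterate $R$ of $S$ and $\gamma\ge1$ such that, for all $y\in\Gamma e$,
\[
\|R'(y)d\|\ge2\gamma\|d\|\quad\text{on }\operatorname{ran}\Pi_y
\qquad\text{and}\qquad
\|R'(y)d\|\le\gamma\|d\|\quad\text{on }\ker\Pi_y .
\]
Let $\mathcal C_y=\{d:\|d-\Pi_yd\|\le\|\Pi_yd\|\}$, and note that $\|d\|\le2\|\Pi_yd\|$ on this cone.
By continuity of $R'$, there is $\eps>0$ with the following properties.
The map $R$ is uniformly Lipschitz on the closed $\eps$-balls around points $y\in\Gamma e$.
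If $\tilde y\in\Gamma e$ and $U,\tilde U$ lie in such a ball and $\tilde U-U\in\mathcal C_y$, then $\|\Pi_{\tilde y}-\Pi_y\|\le\frac18$ and
\begin{equation}\label{cone}
R\tilde U-RU\in\mathcal C_{\tilde y},\qquad\|\Pi_{\tilde y}(R\tilde U-RU)\|\ge\tfrac32\|\Pi_y(\tilde U-U)\| .
\end{equation}

For small $\delta\in(0,\frac\eps2)$, consider the closed set $K=\{U:\dist(R^jU,\Gamma e)\le\delta\text{ for all }j\ge0\}$.
Let $U,\tilde U\in K$, let $y_j\in\Gamma e$ be closest to $R^jU$, and put $d_j=R^j\tilde U-R^jU$ and $p_j=\|\Pi_{y_j}d_j\|$.
Since $\Gamma e$ consists of fixed points,
\[
\|y_{j+1}-y_j\|+\|d_{j+1}-d_j\|\le C\delta .
\]
If $d_j\in\mathcal C_{y_j}$ and $\|d_j\|\le\frac\eps2$, then~\eqref{cone} gives $d_{j+1}\in\mathcal C_{y_{j+1}}$ and
\[
\tfrac32p_j\le p_{j+1}\le\tfrac54p_j+C\delta .
\]
Hence $p_j\le C\delta$ and $\|d_{j+1}\|\le C\delta\le\frac\eps2$, once $\delta=\delta_e$ is fixed small enough.
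By induction, $p_j\ge(\frac32)^jp_0$ remains bounded. We conclude that
\begin{equation}\label{nocone}
U,\tilde U\in K,\quad\tilde U-U\in\mathcal C_{y_0},\quad\|\tilde U-U\|\le\tfrac\eps2\qquad\text{imply}\qquad\tilde U=U .
\end{equation}

Now suppose $U=R^iU_0\in K$. As $(R^i)'(U_0)$ has dense range, it maps some $h$ into the interior of $\mathcal C_{y_0}$.
By~\eqref{nocone}, $R^i(U_0+sh)\notin K$ for small $s>0$. Thus each of the closed sets $R^{-i}K$ has empty interior.

By separability, countably many of the open, $\Gamma$-invariant sets $\{U:\dist(U,\Gamma e)<\delta_e\}$ cover $\mathcal U$.
An orbit approaching the $\Gamma$-orbit of a point of $\mathcal U$ eventually stays in one of them. Its starting point therefore lies in one of countably many sets $R^{-i}K$.
\end{proof}

The second lemma can also be derived from Rybicki's degree for equivariant orthogonal maps~\cite{Rybicki}. We give a direct proof.

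\begin{lemma}\label{lm:A2}
Let $J\ge2$, and let the circle act on $\C^J$ by $\theta\cdot z=(e^{ij\theta}z_j)_{j=1}^J$. Put $z'=(ijz_j)_j$.
Consider continuous equivariant maps $\Psi$ from the unit sphere $\mathbb S\subset\C^J$ to $\C^J\setminus\{0\}$ such that $\ip{\Psi(z)}{z'}=0$ for the real inner product.
Within this class, the identity is not homotopic to $z\mapsto(-z_1,z_2,\dots,z_J)$.
\end{lemma}
\begin{proof}
Suppose that $(\Psi_s)_{s\in[0,1]}$ is such a homotopy, starting at the identity.
For $w\in\mathbb S$, let $z(w)\in\mathbb S$ be the normalization of $(w_1,w_2^2,\dots,w_J^J)$. Then $z(e^{i\theta}w)=\theta\cdot z(w)$.
Hence the spaces $\{z(w),z(w)'\}^\perp$ descend to a real vector bundle of rank $2J-2$ over $\mathbb{CP}^{J-1}$.
It is orientable because its base is simply connected, and
\[
\sigma_s=\Psi_s(z)-\ip{\Psi_s(z)}zz
\]
defines a homotopy of sections.

At a zero of $\sigma_s$, we have $\ip{\Psi_s(z)}z\ne0$. The zeros at which this number is negative therefore form a compact subset of $[0,1]\times\mathbb{CP}^{J-1}$, separated from all other zeros.
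Their algebraic count is thus independent of $s$.
For $s=0$, there are no such zeros. For $s=1$, the only one is $[1:0:\dots:0]$.
Near this point, we normalize $w_1>0$ and trivialize the bundle by the last $J-1$ coordinates.
Then $\sigma_1$ is a positive multiple of $(w_2^2,\dots,w_J^J)$, which has degree $J!\ne0$. This is a contradiction.
\end{proof}

\end{document}
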